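\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=0.95in]{geometry}
\usepackage{parskip}
\usepackage{tikz}
\usetikzlibrary{arrows.meta}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Rnn}{\mathbb R_{\ge 0}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ph}{\varphi}
\newcommand{\Fl}{\mathcal F}

\title{Stability and Convergence to Wardrop Equilibria of Nash Flows over Time in the Lighthill--Whitham--Richards Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the long-term behavior of single-source Nash flows over time under constant demand in the Lighthill--Whitham--Richards (LWR) kinematic wave model, with an arbitrary concave fundamental diagram on every arc. On general networks this behavior was previously understood only for the special case of Vickrey bottlenecks. We show that travel times stay bounded whenever the demand is strictly below the network capacity. In fact, the bicriteria bound of Roughgarden and Tardos holds at every moment: the equilibrium never costs more than $1/\gamma$ times an optimal static flow carrying $1+\gamma$ times the demand. Moreover, travel times and average flows converge to those of the static Wardrop equilibria, provided that every arc which is not a Vickrey bottleneck leads to a node where some trips end, however few. Lastly, we show that this condition cannot be dropped. In a single-sink network with five arcs, waves persist forever and the travel time settles at a value different from the Wardrop travel time. The positive results follow from one entropy balance that links the waves on the arcs to the dual of Beckmann's convex program.
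\end{abstract}

\section{Introduction}

Selfish routing is studied in two kinds of models. In static models the travel time of an arc is a function of its flow, and the solution concept is the Wardrop equilibrium \cite{wardrop,beckmann}. In dynamic models traffic moves through the network, every user takes a route that is quickest given the congestion they will meet, and the solution concept is the Nash flow over time \cite{KS,CCL}. The static model is meant to describe what remains of the dynamic one once demand has been constant for a long time. For the Vickrey bottleneck model \cite{vickrey} this is a theorem. Cominetti, Correa and Olver \cite{CCO} proved that if the inflow does not exceed the minimum cut, a Nash flow over time reaches a steady state, which solves the dual of a minimum cost flow problem. Dahlmeier, Paschmanns, Ritter and Skorupinski \cite{DPRS} use this description to decide where capacity should be added to a network.

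\subsection{Steady States for Kinematic Waves}

On a Vickrey arc, speed does not depend on the flow as long as the capacity is respected. Its static counterpart therefore has constant latency. The affine and polynomial latencies of static routing theory and of planning practice describe roads on which traffic slows down as it gets denser. The standard dynamic model of such roads is the kinematic wave model of Lighthill and Whitham \cite{LW} and Richards \cite{richards}, or \emph{LWR model}. Its stationary travel times are exactly the latency functions $c$ for which $y\,c(y)$ is convex, and the Vickrey model is the case of constant $c$. It is natural to ask whether the static model with latencies $c$ is the long-term limit of the LWR model, and before that, whether equilibrium travel times stay bounded at all.

The Vickrey theory does not answer this. There, the earliest arrival labels of one particle determine the whole future, their derivatives solve a finite system of thin flow equations, and the dual objective increases along the evolution. In the LWR model the state of an arc is a density profile. Earlier route choices travel along the arc as waves and affect later route choices with a delay. The labels no longer determine the future, and we will see that the dual objective need not be monotone.

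\subsection{Overview and Results}

Section~\ref{sec:model} introduces the model. We use the LWR network model of Bressan and Han \cite{BH}, in which each arc has a point queue at its entrance and there is no spillback. All traffic starts at one source $s$, and trips to a node $v$ depart at a constant rate $u_v\ge 0$. We call $v$ a \emph{destination} if $u_v>0$. We consider the following question.

\begin{description}
\item[Steady-State Question:] Suppose that the demand is strictly below the network capacity. Do the travel times of a Nash flow over time stay bounded, and do they approach those of a Wardrop equilibrium?
\end{description}

Section~\ref{sec:structure} contains the structural result on which our answer rests. A delay on an arc can only arise if the arc lowers the quantity $\int f\ln f$ of the flow rate $f$ passing through it. The loss is at least the term that the arc contributes to the dual of Beckmann's program. In an equilibrium these losses telescope over the network, and their sum is controlled by the arrival times at the destinations.

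Section~\ref{sec:longterm} answers the question. Let $d_v(\theta)$ be the travel time from $s$ to $v$ for departure time $\theta$, and let $\OPT(u)$ be the least total latency of a static flow for the demand $u$.

First, travel times are always bounded (Theorem~\ref{thm:bound}). If a static flow can carry the demand $(1+\gamma)u$, then
\[
\sum_v u_v\,d_v(\theta)\le \frac1\gamma\,\OPT\bigl((1+\gamma)u\bigr)\qquad\text{for all }\theta\ge0 .
\]
This is the bicriteria theorem of Roughgarden and Tardos \cite{RT}, with the same optimal constant, for every departure time of the dynamic equilibrium. In particular, widening all arcs by a factor $1+\gamma$ keeps the equilibrium within a factor $1+1/\gamma$ of the original static optimum, during the transient phase as well as after it.

Second, suppose that every arc is a Vickrey arc or ends at a destination. Then the travel times and the average flows of every Nash flow over time converge to the set of Wardrop equilibria (Theorem~\ref{thm:conv}). This covers all LWR networks in which some trips end at every junction. Any single-sink instance becomes such a network after an arbitrarily small perturbation of the demand.

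Third, convergence fails in general (Theorem~\ref{thm:counter}). We give a series-parallel single-sink network in which only one arc violates the above condition. Starting from the empty network, a Nash flow over time becomes periodic. Its travel time is eventually exactly $24$, while the Wardrop travel time is $(82-\sqrt{94})/3\approx 24.10$. So the steady-state theorem of \cite{CCO} does not extend to kinematic waves as it stands, although its asymptotic form does after a perturbation.

The positive results hold for every equilibrium, with no assumption of uniqueness or piecewise linearity. We do not treat demands exactly at capacity. Our counterexample has piecewise linear fundamental diagrams, and we leave open whether unperturbed single-sink instances with strictly concave diagrams always converge.

\subsection{Related Literature}

Koch and Skutella \cite{KS} and Cominetti, Correa and Larr\'e \cite{CCL} developed the theory of Nash flows over time in the Vickrey model. Indexing a one-to-many equilibrium by departure time goes back to Kuwahara and Akamatsu \cite{KA}. The static model that arises in the limit is that of Nesterov and de Palma \cite{NdP}. Convergence to it was proved in \cite{CCO}, and Olver, Sering and Vargas Koch \cite{OSV} treated inflows above the minimum cut. For single-sink Vickrey networks these results are stronger than ours, since they give convergence in finite time and include the critical inflow.

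Three earlier ideas enter our proofs. Using the dual objective to control the evolution is due to \cite{CCO}. Bounding the total queue volume by the integral of the logarithm of the sink label's derivative is due to Correa, Cristi and Oosterwijk \cite{CCOo}. Theorem~\ref{thm:balance} extends that bound to kinematic waves. Closest to our work, Graf, Ritter and Vargas Koch \cite{GRV} recently proved boundedness and asymptotic convergence for Vickrey networks with tolls. They add a logarithmic correction to the potential of \cite{CCO} and certify optimality with flows averaged over long intervals. Section~\ref{sec:conv} follows the same outline. In all these works the logarithmic estimates use that a queue discharges at a fixed rate. We obtain ours from a comparison with constant flow rates in the spirit of Kruzhkov \cite{kruzhkov}. That entropies such as $\int f\ln f$ decrease under a conservation law is classical. What we need in addition is the lower bound on the decrease in terms of a single particle's delay.

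For dynamic equilibria with flow-dependent speeds, existence is known in great generality \cite{MW,BH}. Colombo and Holden \cite{CH} study Braess' paradox for stationary LWR solutions. We know of no earlier result on the boundedness or convergence of equilibrium travel times in general LWR networks. Capacity design for Wardrop equilibria is studied in \cite{BLS,GHK}. Theorem~\ref{thm:conv} gives conditions under which the static equilibria in such problems are steady states of a dynamic model, as they are in \cite{DPRS}.

\section{Model and Preliminaries}\label{sec:model}

Let $G=(V,E)$ be a directed graph with a source $s$ that has no entering arcs and from which every node can be reached. Each node $v\ne s$ has a demand $u_v\ge0$, and $U\coloneqq\sum_v u_v>0$. In a \emph{single-sink} instance there is only one destination $t$, and we write $u_0=u_t$. Let $\Fl_u$ be the set of static flows $y\in\Rnn^E$ with $y(\delta^-(v))-y(\delta^+(v))=u_v$ for all $v\neq s$, where $\delta^-(v)$ and $\delta^+(v)$ are the arcs entering and leaving $v$.

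Each arc $e$ has a capacity $\nu_e>0$ and a continuous nondecreasing \emph{latency} $c_e\colon[0,\nu_e]\to\Rnn$ such that $y\,c_e(y)$ is convex. Its free-flow transit time is $\tau_e\coloneqq c_e(0)$, and we assume that no directed cycle has free-flow transit time $0$. We call $e$ a \emph{Vickrey arc} if $c_e$ is constant. Departure times at the source are denoted by $\theta$ and clock times on arcs by $\ph$. We use $0\ln0=0$ and $z^+=\max\{z,0\}$.

\subsection{Flows over Time}

Consider a road of length $L$ with a concave fundamental diagram and maximum flow rate $\nu$. Let $\rho(y)$ be the smallest density at which the flow rate is $y$. Then $\rho$ is convex, and stationary traffic of rate $y$ needs time $c(y)=L\rho(y)/y$. Conversely, every latency as above with $c(0)>0$ arises in this way. The dynamics of the road can be written in terms of
\[
g_e(z)\coloneqq\max_{0\le y\le\nu_e} y\,\bigl(z-c_e(y)\bigr),\qquad z\in\R .
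\]
The function $g_e$ is convex, nondecreasing and $\nu_e$-Lipschitz. It vanishes for $z\le\tau_e$ and maps $[\tau_e,\infty)$ bijectively onto $\Rnn$. Let $h_e\colon\Rnn\to[\tau_e,\infty)$ be the inverse of this bijection. It is continuous, increasing and concave, and hence subadditive. By definition and by convex duality,
\begin{gather}
g_e(z)\ge k\,(z-c_e(k))\quad\text{and}\quad h_e(m)\le c_e(k)+m/k\qquad\text{for }0<k\le\nu_e,\label{eq:tangent}\\
\sup_{z\in\R}\bigl(yz-g_e(z)\bigr)=\begin{cases}y\,c_e(y)&\text{if }0\le y\le\nu_e,\\ \infty&\text{if }y>\nu_e.\end{cases}\label{eq:conj}
\end{gather}

A \emph{cumulative inflow} is a nondecreasing Lipschitz function $F_e^+\colon\Rnn\to\Rnn$ with $F_e^+(0)=0$. The cumulative outflow of the LWR model, including the queue at the entrance, is given by the Lax--Hopf formula \cite[Section~2.1]{BH}
\begin{equation}\label{eq:lax}
F_e^-(\ph)\coloneqq\min_{a\ge0}\bigl(F_e^+(a)+g_e(\ph-a)\bigr).
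\end{equation}
It is nondecreasing and $\nu_e$-Lipschitz with $F_e^-(0)=0$. We take \eqref{eq:lax} as the definition of the model and write $f_e^+$ and $f_e^-$ for the derivatives. A particle entering $e$ at time $\ph$ leaves at time
\begin{equation}\label{eq:exit}
T_e(\ph)\coloneqq\max_{0\le a\le\ph}\Bigl(a+h_e\bigl(F_e^+(\ph)-F_e^+(a)\bigr)\Bigr).
\end{equation}
This is the first time, not before $\ph+\tau_e$, at which all earlier particles have left. The function $T_e$ is continuous and nondecreasing. On a Vickrey arc $h_e(m)=\tau_e+m/\nu_e$. There, \eqref{eq:exit} becomes the familiar formula $T_e(\ph)=\ph+\tau_e+z_e(\ph)/\nu_e$, where $z_e(\ph)=\max_{a\le\ph}\bigl(F_e^+(\ph)-F_e^+(a)-\nu_e(\ph-a)\bigr)$ is the queue volume.

\subsection{Nash Flows over Time}

Given inflows for all arcs, the earliest arrival labels are the unique solution of
\[
\ell_s(\theta)=\theta,\qquad \ell_w(\theta)=\min_{e=vw}T_e(\ell_v(\theta))\quad(w\ne s).
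\]
Each label is a minimum over paths of compositions of exit time functions, so it is continuous and nondecreasing. An arc $e=vw$ is \emph{active} at $\theta$ if it attains the minimum. The active arcs form an acyclic graph. We write
\[
d_v(\theta)\coloneqq\ell_v(\theta)-\theta,\qquad \lambda_e(\theta)\coloneqq T_e(\ell_v(\theta))-\ell_v(\theta),\qquad D(\theta)\coloneqq\sum_vu_v\,d_v(\theta).
\]
Thus $d(\theta)$ is the vector of shortest path distances from $s$ for the arc travel times $\lambda(\theta)$, and $D(\theta)$ is the total travel time of the traffic departing per unit of time.

\begin{definition}\label{def:nash}
A \emph{Nash flow over time} consists of cumulative inflows $(F_e^+)_{e\in E}$ and a measurable family $(x'(\theta))_{\theta\ge0}$ such that
\begin{enumerate}
\item for almost all $\theta$, the vector $x'(\theta)$ lies in $\Fl_u$ and is supported on arcs that are active at $\theta$;
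\item $F_e^+(\ell_v(\theta))=x_e(\theta)\coloneqq\int_0^\theta x_e'$ for all $e=vw$ and all $\theta\ge 0$.
\end{enumerate}
\end{definition}

This is the usual definition in cumulative form \cite{KS,CCL}. A path decomposition of $x'(\theta)$ gives the routes of the particles departing at time $\theta$. By the first condition these are quickest routes, and by the second the inflows are the ones generated by them. Since active arcs form no cycle, $x_e'\le U$.

\begin{proposition}\label{prop:exist}
Every instance has a Nash flow over time.
\end{proposition}

The proof is a discretization argument and is given in the appendix. The other results do not depend on it.

\subsection{Setting}

\subsubsection{Demand Below Capacity}
We call $u$ \emph{routable} if some $y\in\Fl_u$ satisfies $y\le\nu$, and \emph{strictly routable} if $(1+\gamma)u$ is routable for some $\gamma>0$. For a single sink, strict routability means that $u_0$ is smaller than the minimum cut capacity $\nu_C$. For routable $u$, let $\OPT(u)$ be the minimum of $\sum_ey_ec_e(y_e)$ over all $y\in\Fl_u$ with $y\le\nu$.

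\subsubsection{Wardrop Equilibria}
Let $C_e(y)\coloneqq\int_0^yc_e$ and
\[
C_e^*(z)\coloneqq\max_{0\le y\le\nu_e}\bigl(yz-C_e(y)\bigr)=\int_0^{\nu_e}\bigl(z-c_e(k)\bigr)^+\,dk .
\]
Beckmann's program \cite{beckmann} and its dual are
\begin{align}
B(u)\coloneqq{}&\min\Bigl\{\sum_{e}C_e(y_e)\ :\ y\in\Fl_u,\ y\le\nu\Bigr\},\tag{P}\label{P}\\
&\max\Bigl\{\sum_vu_vd_v-\sum_{e=vw}C_e^*(d_w-d_v)\ :\ d\in\R^V,\ d_s=0\Bigr\}.\tag{D}\label{D}
\end{align}
Note that $B(u)\le\OPT(u)$. Let $Y^*$ and $D^*$ be the sets of optimal solutions of \eqref{P} and \eqref{D}. By the optimality conditions, $Y^*\times D^*$ is the set of \emph{Wardrop equilibria}, that is, of feasible pairs $(y,d)$ such that every arc $e=vw$ satisfies
\begin{equation}\label{eq:wardrop}
y_e>0\ \Longrightarrow\ d_w-d_v\ge c_e(y_e),\qquad\qquad y_e<\nu_e\ \Longrightarrow\ d_w-d_v\le c_e(y_e).
\end{equation}
If no capacity is tight, this says that all flow uses shortest paths for the latencies $c_e(y_e)$. On a saturated arc, the excess of $d_w-d_v$ over $c_e(\nu_e)$ is a queueing delay. For Vickrey arcs $C_e^*(z)=\nu_e(z-\tau_e)^+$, and \eqref{P} and \eqref{D} become the linear programs of \cite{CCO,DPRS}.

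\section{Structural Results}\label{sec:structure}

\subsection{Single Arcs}

In this subsection we fix an arc and drop its index. We begin with three properties of the Lax--Hopf formula.

\begin{lemma}\label{lem:arc}
Let $F^+$ and $\tilde F^+$ be cumulative inflows with outflows $F^-$ and $\tilde F^-$.
\begin{enumerate}
\item[(a)] $F^-(T(\ph))=F^+(\ph)$. Both $T(\ph)$ and the restriction of $F^-$ to $[0,T(\ph)]$ depend only on the restriction of $F^+$ to $[0,\ph]$.
\item[(b)] If $F^+$ is $k$-Lipschitz, then so is $F^-$. If also $0<k\le\nu$, then $F^-(\ph)\ge F^+(\ph-c(k))$ for all $\ph\ge c(k)$.
\item[(c)] If $F^+-\tilde F^+$ is nondecreasing, then so is $F^--\tilde F^-$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{eq:exit},
\begin{equation}\label{eq:star}
F^+(a)+g(T(\ph)-a)\ge F^+(\ph)\qquad\text{for all }a\le\ph,
\end{equation}
with equality at a maximizer $a^*$ of \eqref{eq:exit}. For $a>\ph$ the inequality is trivial, so $F^-(T(\ph))=F^+(\ph)$. At any time up to $T(\ph)$, the term of $a^*$ in \eqref{eq:lax} is at most $F^+(\ph)$. Hence the terms with $a>\ph$ can be omitted from the minimum.

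(b) If $a$ is a minimizer for $F^-(\ph)$, then using $a+b$ at time $\ph+b$ shows $F^-(\ph+b)\le F^-(\ph)+kb$. For the second claim, every term of \eqref{eq:lax} with $a\ge\ph-c(k)$ is at least $F^+(\ph-c(k))$. For smaller $a$, \eqref{eq:tangent} gives $g(\ph-a)\ge k(\ph-c(k)-a)\ge F^+(\ph-c(k))-F^+(a)$.

(c) Let $\ph_1<\ph_2$. Let $a$ be a minimizer for $F^-(\ph_2)$ and $b$ a minimizer for $\tilde F^-(\ph_1)$. We must show
\[
F^-(\ph_1)+\tilde F^-(\ph_2)\le F^+(a)+g(\ph_2-a)+\tilde F^+(b)+g(\ph_1-b).
\]
If $a\ge b$, use $b$ for $F^-(\ph_1)$ and $a$ for $\tilde F^-(\ph_2)$, together with $F^+(b)+\tilde F^+(a)\le F^+(a)+\tilde F^+(b)$. If $a<b$, use $a$ for $F^-(\ph_1)$ and $b$ for $\tilde F^-(\ph_2)$. Convexity of $g$ then gives $g(\ph_1-a)+g(\ph_2-b)\le g(\ph_2-a)+g(\ph_1-b)$.
\end{proof}

The next lemma is the key step. Cut off the flow rate at a level $k$. If a particle is delayed for longer than $c(k)$, then the arc must have moved some of the flow ahead of it from above this level to below it.

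\begin{lemma}\label{lem:level}
For all $\ph\ge0$ and $k>0$,
\[
\int_0^{T(\ph)}\min\{f^-,k\}-\int_0^{\ph}\min\{f^+,k\}\ \ge\ \begin{cases}k\,\bigl(T(\ph)-\ph-c(k)\bigr)^+&\text{if }k\le\nu,\\0&\text{if }k>\nu.\end{cases}
\]
\end{lemma}

\begin{proof}
Write $T=T(\ph)$. By Lemma~\ref{lem:arc}(a) we may assume that $f^+=k$ after time $\ph$. Let $\tilde F^+$ be the inflow with rate $\min\{f^+,k\}$. By parts (b) and (c), its outflow rate is at most $\min\{f^-,k\}$ almost everywhere. The left-hand side is therefore at least $\tilde F^-(T)-\tilde F^+(\ph)$.

For $a\le\ph$, \eqref{eq:star} gives $g(T-a)\ge F^+(\ph)-F^+(a)\ge\tilde F^+(\ph)-\tilde F^+(a)$. For $a>\ph$ we have $\tilde F^+(a)\ge \tilde F^+(\ph)$. Hence $\tilde F^-(T)\ge\tilde F^+(\ph)$. If $k\le\nu$ and $T-c(k)\ge\ph$, then part (b) improves this to
\[
\tilde F^-(T)\ge\tilde F^+(T-c(k))=\tilde F^+(\ph)+k\,(T-c(k)-\ph).\qedhere
\]
\end{proof}

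Integrating over all levels produces exactly the arc's term in \eqref{D}. Define the \emph{entropy loss} of the flow that entered up to time $\ph$ as
\[
H(\ph)\coloneqq\int_0^\ph f^+\ln f^+-\int_0^{T(\ph)}f^-\ln f^- .
\]

\begin{proposition}\label{prop:entropy}
For all $\ph\ge0$, we have $R(\ph)\coloneqq H(\ph)-C^*\bigl(T(\ph)-\ph\bigr)\ge0$.
\end{proposition}

\begin{proof}
Choose $K\ge\nu$ with $f^+\le K$. For $0\le y\le K$,
\[
\int_0^K\min\{y,k\}\,\frac{dk}k=y\,(1+\ln K)-y\ln y .
\]
Divide the inequality of Lemma~\ref{lem:level} by $k$ and integrate over $k\in(0,K)$. The terms with the factor $1+\ln K$ cancel because $F^-(T(\ph))=F^+(\ph)$. The left-hand side becomes $H(\ph)$, and the right-hand side becomes $\int_0^\nu(T(\ph)-\ph-c(k))^+\,dk=C^*(T(\ph)-\ph)$.
\end{proof}

To use this in a network we have to pass from clock time to departure time. We do not assume that labels are absolutely continuous, so we state the substitution rule that we need.

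\begin{lemma}\label{lem:subst}
Let $F$ be nondecreasing and Lipschitz with $F(0)=0$ and derivative $f$. Let $\ell\colon[0,\theta]\to\Rnn$ be continuous and nondecreasing, and suppose that $x=F\circ\ell$ is Lipschitz with $x(0)=0$. Then $0<\ell'<\infty$ almost everywhere on $\{x'>0\}$, and
\[
\int_0^{\ell(\theta)}f\ln f=\int_{\{x'>0\}}x'\,(\ln x'-\ln\ell'),
\]
where both integrals converge absolutely.
\end{lemma}

\begin{proof}
The map $\ell$ pushes the measure with density $x'$ forward to the measure with density $f$ on $[0,\ell(\theta)]$. Hence $\int f\ln f=\int x'\ln(f\circ\ell)$, and both integrals converge absolutely since $f\ln f$ is bounded. The points at which $F$ has no positive derivative form a null set for the measure with density $f$. So at almost every point with $x'>0$, the function $F$ has a positive derivative at the image under $\ell$, and the monotone function $\ell$ is differentiable. The chain rule gives $x'=(f\circ\ell)\,\ell'$ at these points.
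\end{proof}

On a Vickrey arc, the remainder $R$ grows whenever the travel time changes. Let $\chi(z)\coloneqq z\ln z-z+1\ge0$.

\begin{lemma}\label{lem:vickrey}
On a Vickrey arc, $T$ is Lipschitz and $R(\ph)=\nu\int_0^\ph\chi(T')$.
\end{lemma}

\begin{proof}
The queue volume is Lipschitz. Almost everywhere, its derivative is $f^+-\nu$ where it is positive and $0$ where it vanishes. So $T'=f^+/\nu$ in the first case and $T'=1$ in the second. Lemma~\ref{lem:subst}, applied to $F^+=F^-\circ T$, gives $H(\ph)=\int_0^\ph f^+\ln T'=\nu\int_0^\ph T'\ln T'$. Moreover, $C^*(T(\ph)-\ph)=\nu\,(T(\ph)-\ph-\tau)=\nu\int_0^\ph(T'-1)$.
\end{proof}

\subsection{General Networks}

We now fix a Nash flow over time. As in the Vickrey model, $x_e$ can also be read off at the head of the arc.

\begin{lemma}\label{lem:head}
For every arc $e=vw$ and every $\theta$, we have $F_e^-(\ell_w(\theta))=F_e^-\bigl(T_e(\ell_v(\theta))\bigr)=x_e(\theta)$.
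\end{lemma}

\begin{proof}
The second equality is Lemma~\ref{lem:arc}(a). It implies $F_e^-(\ell_w(\theta))\le x_e(\theta)$. If $e$ is never active in $[0,\theta]$, then $x_e(\theta)=0$ and we are done. Otherwise, by continuity there is a last time $\theta'\le\theta$ at which $e$ is active, and $x_e(\theta)=x_e(\theta')=F_e^-(\ell_w(\theta'))\le F_e^-(\ell_w(\theta))$.
\end{proof}

Let $\psi(z)\coloneqq z-1-\ln z\ge0$, and let $\sigma_v$ be the singular part of the Stieltjes measure of $\ell_v$. For a destination $v$ define the nonnegative, nondecreasing function
\begin{equation}\label{eq:Psi}
\Psi_v(\theta)\coloneqq\int_0^\theta\psi(\ell_v')+\sigma_v([0,\theta])=d_v(\theta)-d_v(0)-\int_0^\theta\ln\ell_v' .
\end{equation}
It measures how much the travel time to $v$ has fluctuated. The following proof shows that it is finite.

\begin{theorem}[Entropy balance]\label{thm:balance}
Every Nash flow over time satisfies, for all $\theta\ge0$,
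\[
D(\theta)-D(0)=\sum_{e}C_e^*(\lambda_e(\theta))+\sum_{e=vw}R_e(\ell_v(\theta))+\sum_{v:\,u_v>0}u_v\Psi_v(\theta),
\]
and every term on the right is nonnegative.
\end{theorem}

\begin{proof}
Let $e=vw$. By Lemma~\ref{lem:head}, $f_e^-$ vanishes almost everywhere between $\ell_w(\theta)$ and $T_e(\ell_v(\theta))$. Apply Lemma~\ref{lem:subst} to $x_e=F_e^+\circ\ell_v$ and to $x_e=F_e^-\circ\ell_w$, and subtract. The terms $x_e'\ln x_e'$ cancel, and we obtain
\begin{equation}\label{eq:cancel}
H_e(\ell_v(\theta))=\int_{[0,\theta]\cap\{x_e'>0\}}x_e'\,(\ln\ell_w'-\ln\ell_v').
\end{equation}
For almost every departure time, $\ln\ell'_v$ is finite at each node incident to an arc with $x_e'>0$. This includes all destinations. Since $x'\in\Fl_u$ and $\ell_s'=1$,
\[
\sum_{e=vw:\,x_e'>0}x_e'\,(\ln\ell_w'-\ln\ell_v')=\sum_{v:\,u_v>0}u_v\ln\ell_v' .
\]
The left-hand side is integrable on $[0,\theta]$, and so is the positive part of each $\ln\ell_v'$. Hence each term on the right is integrable. Summing \eqref{eq:cancel} over all arcs and using \eqref{eq:Psi} gives
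\[
\sum_{e=vw}H_e(\ell_v(\theta))=\sum_{v:\,u_v>0}u_v\int_0^\theta\ln\ell_v'=D(\theta)-D(0)-\sum_{v:\,u_v>0}u_v\Psi_v(\theta).
\]
Finally, $H_e(\ell_v(\theta))=C_e^*(\lambda_e(\theta))+R_e(\ell_v(\theta))$, and $R_e\ge0$ by Proposition~\ref{prop:entropy}.
\end{proof}

\section{Long-Term Behavior of Travel Times}\label{sec:longterm}

\subsection{Bounded Travel Times on General Networks}

The first sum in the entropy balance already yields boundedness.

\begin{theorem}\label{thm:bound}
Let $\gamma>0$ be such that $(1+\gamma)u$ is routable. Then every Nash flow over time satisfies, for all $\theta\ge0$,
\[
D(\theta)\le\frac1\gamma\,B\bigl((1+\gamma)u\bigr)\le\frac1\gamma\,\OPT\bigl((1+\gamma)u\bigr).
\]
Moreover, $\lambda_e(\theta)\le c_e(\nu_e)+D(\theta)/\nu_e$ for every arc. In particular, all $\lambda_e$ and all $d_v$ are bounded.
\end{theorem}

\begin{proof}
Theorem~\ref{thm:balance} gives $\sum_eC_e^*(\lambda_e(\theta))\le D(\theta)$. Let $y$ be optimal in \eqref{P} for the demand $(1+\gamma)u$. Then
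\[
(1+\gamma)D(\theta)=\sum_{e=vw}y_e\bigl(d_w(\theta)-d_v(\theta)\bigr)\le\sum_ey_e\lambda_e(\theta)\le\sum_eC_e(y_e)+\sum_eC_e^*(\lambda_e(\theta))\le B\bigl((1+\gamma)u\bigr)+D(\theta).
\]
This proves the first claim. The second follows from $C_e^*(z)\ge\nu_e(z-c_e(\nu_e))$.
\end{proof}

\begin{remark}
The capacity condition is necessary up to the boundary case. If $u$ is not routable, then some node set $S\not\ni s$ has demand $u(S)>\nu(\delta^-(S))$. Lemma~\ref{lem:head} gives $\theta\,u(S)\le\sum_{e=vw\in\delta^-(S)}\nu_e\ell_w(\theta)$, so $\max_{w\in S}d_w(\theta)$ grows at least linearly. The factor $1/\gamma$ is optimal as well. Take $u_0=1$ and two parallel Vickrey arcs with data $(\nu,\tau)=(1-\varepsilon,0)$ and $(1+\gamma,1)$. The travel time rises to $1$, while $\OPT(1+\gamma)=\gamma+\varepsilon$.
\end{remark}

To \emph{widen} an arc by a factor $\beta$ means to replace $\nu_e$ by $\beta\nu_e$ and $c_e(y)$ by $c_e(y/\beta)$, as happens when lanes are added.

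\begin{corollary}\label{cor:poa}
Let $u$ be routable, and let $\OPT(u)$ refer to the given network.
\begin{enumerate}
\item[(a)] After all arcs are widened by a factor $1+\gamma$, every Nash flow over time satisfies $D(\theta)\le(1+1/\gamma)\,\OPT(u)$ for all $\theta$.
\item[(b)] Suppose that all latencies are polynomials of degree at most $p\ge1$ with nonnegative coefficients, and that $\nu_e\ge2U$ for all arcs. Then every Nash flow over time in the given network satisfies $D(\theta)\le\bigl(1-(p+1)^{-1/p}\bigr)^{-1}\OPT(u)$ for all $\theta$. The factor is $2$ for affine latencies and less than $3.02$ for $p=4$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $y$ be an acyclic flow attaining $\OPT(u)$. For (a), the flow $(1+\gamma)y$ is feasible in the widened network and has objective value $(1+\gamma)\sum_eC_e(y_e)\le(1+\gamma)\OPT(u)$ in \eqref{P}. For (b), let $\beta=(p+1)^{1/p}\le2$, so that $\beta y\le\nu$. Bernoulli's inequality gives $\beta^i\le i+1$ for $0\le i\le p$, and hence $C_e(\beta y_e)\le\beta\,y_ec_e(y_e)$. In both cases apply Theorem~\ref{thm:bound}, in (b) with $\gamma=\beta-1$.
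\end{proof}

\subsection{Convergence to Wardrop Equilibria}\label{sec:conv}

The other two sums in the entropy balance yield convergence.

\begin{theorem}\label{thm:conv}
Let $u$ be strictly routable, and suppose that every arc is a Vickrey arc or ends at a destination. Then every Nash flow over time satisfies
\[
\dist\bigl(d(\theta),D^*\bigr)\to0\qquad\text{and}\qquad\dist\bigl(x(\theta)/\theta,\,Y^*\bigr)\to0\qquad\text{as }\theta\to\infty.
\]
\end{theorem}

The proof has two steps. We first show that travel times change more and more slowly. We then show that travel times which are almost constant on a long interval form, together with the average flow on that interval, almost a Wardrop equilibrium. Call a function $p$ on $\Rnn$ \emph{asymptotically flat} if $\sup_{0\le b\le L}|p(\theta+b)-p(\theta)|\to0$ as $\theta\to\infty$, for every fixed $L$.

\begin{lemma}\label{lem:flat}
Under the assumptions of Theorem~\ref{thm:conv}, every $d_v$ is asymptotically flat.
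\end{lemma}

\begin{proof}
By Theorem~\ref{thm:bound}, $D$ is bounded, and hence so is every term in Theorem~\ref{thm:balance}. For each $\varepsilon>0$ there is a constant $K_\varepsilon\ge1$ with $|z-1|\le\varepsilon+K_\varepsilon\psi(z)$ for all $z>0$ and $|z-1|\le\varepsilon+K_\varepsilon\chi(z)$ for all $z\ge0$.

Let $v$ be a destination. For $0\le b\le L$,
\[
|d_v(\theta+b)-d_v(\theta)|\le\int_\theta^{\theta+L}|\ell_v'-1|+\sigma_v([\theta,\theta+L])\le\varepsilon L+K_\varepsilon\bigl(\Psi_v(\theta+L)-\Psi_v(\theta)\bigr).
\]
The last bracket tends to $0$, since $\Psi_v$ is nondecreasing and bounded. So $d_v$ is asymptotically flat.

Let $e=vw$ be a Vickrey arc. By Lemma~\ref{lem:vickrey}, $\int_0^\infty\chi(T_e')<\infty$, and the same estimate shows that $T_e(\ph)-\ph$ is asymptotically flat. The label $\ell_v$ maps an interval of length $L$ to one of length at most $L+\sup d_v$, and $\ell_v(\theta)\ge\theta$. Hence $\lambda_e$ is asymptotically flat.

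Now let $w$ be any node. On a shortest $s$-$w$-path, consider the last node $v$ that is a destination or equal to $s$. By assumption, all later arcs are Vickrey arcs. Thus $d_w(\theta)$ is the minimum of $d_v(\theta)+\sum_{e\in P}\lambda_e(\theta)$ over all $v$ that are destinations or equal to $s$, and all $v$-$w$-paths $P$ of Vickrey arcs. A minimum of finitely many asymptotically flat functions is asymptotically flat.
\end{proof}

\begin{lemma}\label{lem:limit}
Let $u$ be strictly routable, and let $I_j=[\theta_j,\theta_j+L_j]$ be intervals with $L_j\to\infty$. Suppose that $\sup_{\theta\in I_j}\|d(\theta)-\bar d\|\to0$ and $\bigl(x(\theta_j+L_j)-x(\theta_j)\bigr)/L_j\to y$. Then $(y,\bar d)$ is a Wardrop equilibrium.
\end{lemma}

\begin{proof}
Clearly $y\in\Fl_u$ and $\bar d_s=0$. Fix an arc $e=vw$ and let $\bar\lambda\coloneqq\bar d_w-\bar d_v$.

\textbf{Capacity and first condition:} Fix $z>\bar\lambda$ and let $b=z-\bar\lambda$. If $\theta$ and $\theta+b$ lie in $I_j$, then Lemma~\ref{lem:head} and \eqref{eq:lax} with $a=\ell_v(\theta)$ give
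\[
x_e(\theta+b)-x_e(\theta)\le g_e\bigl(\ell_w(\theta+b)-\ell_v(\theta)\bigr)=g_e(z)+o(1),
\]
uniformly in $\theta$ as $j\to\infty$. Cut $I_j$ into intervals of length $b$ and one shorter interval, on which $x_e$ grows by at most $Ub$. In the limit we obtain $y_eb\le g_e(z)$, that is, $y_ez-g_e(z)\le y_e\bar\lambda$. For $z\le\bar\lambda$ this inequality holds as well, because $g_e\ge0$. By \eqref{eq:conj}, $y_e\le\nu_e$ and $y_ec_e(y_e)\le y_e\bar\lambda$. This is the first condition in \eqref{eq:wardrop}.

\textbf{Second condition:} Suppose that $y_e<k\le\nu_e$. We find a particle in $I_j$ that needs time at most $c_e(k)$ on $e$. Write $F=F_e^+$ and $\ph_j=\ell_v(\theta_j)$. Over the interval $\ell_v(I_j)$, the function $\ph\mapsto F(\ph)-k\ph$ changes by $(y_e-k+o(1))L_j$, which tends to $-\infty$. Let $\ph$ be a point of $\ell_v(I_j)$ at which this function is smallest. By minimality,
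\begin{equation}\label{eq:min1}
\bigl(F(\ph)-F(a)\bigr)/k\le\ph-a\qquad\text{for all }a\in[\ph_j,\ph].
\end{equation}
Since $\lambda_e$ is bounded by Theorem~\ref{thm:bound}, for large $j$ the minimum lies at least $k\lambda_e(\theta_j)$ below the value at $\ph_j$. This means that
\begin{equation}\label{eq:min2}
\bigl(F(\ph)-F(\ph_j)\bigr)/k\le\ph-T_e(\ph_j).
\end{equation}
We now bound the terms in \eqref{eq:exit}. For $a\in[\ph_j,\ph]$, \eqref{eq:tangent} and \eqref{eq:min1} give $a+h_e(F(\ph)-F(a))\le\ph+c_e(k)$. For $a<\ph_j$, subadditivity of $h_e$, \eqref{eq:tangent} and \eqref{eq:min2} give
\[
a+h_e\bigl(F(\ph)-F(a)\bigr)\le T_e(\ph_j)+h_e\bigl(F(\ph)-F(\ph_j)\bigr)\le\ph+c_e(k).
\]
Hence $T_e(\ph)\le\ph+c_e(k)$. As $\ph=\ell_v(\theta)$ for some $\theta\in I_j$, we have $d_w(\theta)-d_v(\theta)\le c_e(k)$ for this $\theta$. Letting $j\to\infty$ and then $k\downarrow y_e$ shows $\bar\lambda\le c_e(y_e)$.
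\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conv}]
Let $\bar d$ be the limit of $d(\theta_j)$ for some sequence $\theta_j\to\infty$. By Lemma~\ref{lem:flat} there are $L_j\to\infty$ such that the oscillation of $d$ on $[\theta_j,\theta_j+L_j]$ tends to $0$. The average flows on these intervals lie in $[0,U]^E$, so they converge along a subsequence. Lemma~\ref{lem:limit} gives $\bar d\in D^*$. Since $d$ is bounded, the first claim follows.

For the second claim, fix $\varepsilon>0$. There is an $L$ such that, for all large $\theta$, the average flow on $[\theta,\theta+L]$ is within distance $\varepsilon$ of $Y^*$. Otherwise, for each $j\in\mathbb N$ we could pick an interval of length $j$ on which this fails, and pick it so late that $d$ oscillates by at most $1/j$ on it. A subsequence would then contradict Lemma~\ref{lem:limit}. Up to an error tending to $0$, the vector $x(\theta)/\theta$ is a convex combination of such averages. As $Y^*$ is convex, $\limsup\dist(x(\theta)/\theta,Y^*)\le\varepsilon$.
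\end{proof}

Already in the Vickrey model, $D^*$ can contain different travel times to the sink. This happens only on exceptional hyperplanes \cite{DPRS}. The situation here is similar.

\begin{corollary}\label{cor:limit}
Under the assumptions of Theorem~\ref{thm:conv}, $d_v(\theta)$ converges for every destination $v$ in each of the following cases.
\begin{enumerate}
\item[(a)] Some $y\in Y^*$ saturates no arc. Then the limit is the distance from $s$ to $v$ for the latencies $c_e(y_e)$.
\item[(b)] The demand avoids a null set, which depends on the network and on the set of destinations.
\end{enumerate}
\end{corollary}

\begin{proof}
It suffices to show that all $d\in D^*$ agree on the destinations. In case (a) this follows from \eqref{eq:wardrop}. For (b), fix the set of destinations. The strictly routable demands with this support form an open convex set, on which $B$ is convex. By duality, the restriction of any $d\in D^*$ to the destinations is a subgradient of $B$ at $u$. A convex function is differentiable almost everywhere.
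\end{proof}

In case (a), $D(\theta)$ tends to the Wardrop cost $\sum_ey_ec_e(y_e)$. Static bounds on the price of anarchy, such as $4/3$ for affine latencies with slack capacities \cite{RT}, therefore hold for the long-term cost of the dynamic equilibrium. For a single sink, a small perturbation suffices to make Theorem~\ref{thm:conv} applicable.

\begin{corollary}\label{cor:perturb}
Consider a single-sink instance with $u_0<\nu_C$ in which all $d\in D^*$ have the same value $d_t=\Delta$. For every $\varepsilon>0$ and all sufficiently small $\eta>0$, the following holds. If a demand of $\eta$ is added at every node other than $s$, then every Nash flow over time satisfies $\limsup_{\theta\to\infty}|d_t(\theta)-\Delta|\le\varepsilon$.
\end{corollary}

\begin{proof}
For small $\eta$, the perturbed demands are strictly routable with a common $\gamma$. By Theorem~\ref{thm:bound}, $d(\theta)$ is therefore bounded uniformly in $\eta$. By Theorem~\ref{thm:conv}, each accumulation point of $d(\theta)$ belongs to a Wardrop equilibrium of the perturbed instance. The conditions \eqref{eq:wardrop} are closed, so every limit of such equilibria as $\eta\to0$ is a Wardrop equilibrium of the original instance.
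\end{proof}

\subsection{Non-Convergence on a Single-Sink Network}

At a node without demand, the entropy balance puts no price on fluctuations of the label. An arc that is not a Vickrey arc can also carry waves without dissipating them. Together these two effects can keep an equilibrium away from the Wardrop equilibrium forever.

\begin{theorem}\label{thm:counter}
There is a series-parallel single-sink network with nodes $s,v,t$, five arcs and $u_0<\nu_C$, in which only one arc violates the condition of Theorem~\ref{thm:conv}, and which has a Nash flow over time with the following properties. The travel time $d_v(\theta)$ oscillates between $1$ and $2$ with period $4$, and $d_t(\theta)=24$ for all $\theta\ge6$. In contrast, every Wardrop equilibrium has $d_t=(82-\sqrt{94})/3>24.1$.
\end{theorem}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=Stealth,n/.style={circle,draw,inner sep=2pt},a/.style={->,thick},l/.style={font=\small}]
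\node[n] (s) at (0,0) {$s$};
\node[n] (v) at (3,0.5) {$v$};
\node[n] (t) at (6,0) {$t$};
\draw[a] (-0.9,0) -- node[l,above] {$4$} (s);
\draw[a] (s) to[bend left=35] node[l,above] {$e_1$} (v);
\draw[a] (s) -- node[l,above] {$e_2$} (v);
\draw[a] (v) -- node[l,above] {$e_3$} (t);
\draw[a] (s) to[bend right=15] node[l,above] {$e_4$} (t);
\draw[a] (s) to[bend right=38] node[l,above] {$e_5$} (t);
\end{tikzpicture}

\medskip
\begin{tabular}{c|c|l|l}
arc & $\nu$ & $c(y)$ & $h(m)$\\\hline
$e_1$ & $2$ & $\max\{1,\ 4-3/y\}$ & $\min\{1+m,\ 5/2+m/2\}$\\
$e_2$ & $1$ & $2$ & $2+m$\\
$e_3$ & $2$ & $\max\{1,\ 25-6/y,\ 29-10/y\}$ & $\min\{1+4m,\ 19+m,\ 24+m/2\}$\\
$e_4$ & $2$ & $\max\{16,\ 28-6/y\}$ & $\min\{16+2m,\ 25+m/2\}$\\
$e_5$ & $1$ & $\max\{2,\ 26-6/y,\ 30-8/y\}$ & $\min\{2+4m,\ 14+2m,\ 22+m\}$
\end{tabular}
\caption{The network of Theorem~\ref{thm:counter}. In each row, $c(0)$ is the first listed value.}
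\label{fig:counter}
\end{figure}

\begin{proof}
Consider the network in Figure~\ref{fig:counter}, with $u_0=4$ and $\nu_C=5$. We index quantities on $e_i$ by $i$. Each function $y\,c_i(y)$ is a maximum of affine functions, and so it is convex. The maximum defining $g_i$ is attained at $0$, at a breakpoint or at the capacity. Hence $h_i(m)$ is the minimum of $c_i(k)+m/k$ over the breakpoints and the capacity $k$, which gives the last column. Arc $e_2$ is a Vickrey arc, and $e_3,e_4,e_5$ end at $t$. Only $e_1$ violates the condition.

\textbf{The Wardrop equilibrium:} Let $r=(17-\sqrt{94})/5\in(1,3/2)$, which solves $33-13/r=28-6/(3-r)$. Put
\[
y=(r,\ 0,\ r,\ 3-r,\ 1),\qquad d_v=4-3/r,\qquad d_t=33-13/r=(82-\sqrt{94})/3 .
\]
The arcs $e_1,e_3,e_4$ satisfy both inequalities in \eqref{eq:wardrop}. Moreover $d_v<2=c_2(0)$ and $d_t>22=c_5(1)$. So $(y,d)$ is a Wardrop equilibrium. Every element of $D^*$ satisfies \eqref{eq:wardrop} with this $y$, and $e_1$ and $e_3$ are used but not saturated. Hence $D^*=\{d\}$.

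\textbf{The Nash flow over time:} Set $\ell_v(0)=1$ and $\ell_t(0)=2$, and define derivatives by the following table. Its last three columns are repeated with period $4$.
\[
\begin{array}{c|ccccc|ccc}
\theta & [0,1) & [1,2) & [2,4) & [4,5) & [5,6) & [6,8) & [8,9) & [9,10)\\\hline
x_1' & 2&1&1&2&1&1&2&1\\
x_2' & 0&1&0&0&1&0&0&1\\
x_3' & 2&2&1&2&2&1&2&2\\
x_4' & 0&0&2&1&1&2&1&1\\
x_5' & 2&2&1&1&1&1&1&1\\\hline
\ell_v' & 2&1&1/2&2&1&1/2&2&1\\
\ell_t' & 8&8&4&2&2&1&1&1
\end{array}
\]
Every column is a static flow of value $4$. In each period, $d_v$ rises from $1$ to $2$, stays there for one time unit and falls back to $1$. Also $\ell_t(6)=30$, so $d_t=24$ from then on. Define the inflows by the second condition of Definition~\ref{def:nash}. It remains to check that, on each arc, entering at the proposed label of the tail leads to an exit no earlier than the proposed label of the head, with equality whenever the arc is used. Since $e_1$ and $e_3$ are always used, this also shows that the proposed labels are the earliest arrival labels.

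The inflow into $e_2$ never exceeds its capacity, so its travel time is always $2$. We have $d_v\le2$, with equality whenever $e_2$ is used. For $\theta\le2$, arc $e_4$ is empty and has exit time $\theta+16\ge2+8\theta=\ell_t(\theta)$.

In all remaining cases the arc has a positive inflow rate from its first use on. Let $A(m)$ be the time at which its cumulative inflow reaches $m$, with $A(0)$ the time of first use. By \eqref{eq:exit}, the corresponding exit time is
\[
\max_{0\le k\le m}\bigl(A(m-k)+h(k)\bigr).
\]
On $e_1$, $e_3$ and $e_4$ the inflow rates are $x_1'$, $x_3'/\ell_v'$ and $x_4'$, and they lie in $[1,2]$. So $A$ has slopes in $[1/2,1]$. The function $h$ has slopes at least $1$ up to $K=3$, $10$ and $6$, respectively, and slope $1/2$ afterwards. Thus the maximum is attained at $k=\min\{m,K\}$. In words, the first $K$ units leave at the rates $1/h'$, and then the outflow repeats the inflow from its beginning. On $e_5$ the slopes of $A$ are at most $1$ and those of $h$ are at least $1$, so the maximum is attained at $k=m$. Write $[m;\,k]$ for $m$ units of flow at rate $k$, and a star for indefinite repetition. We obtain:
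\[
\begin{array}{c|l|c|l}
\text{arc}&\text{inflow}&\text{first exit}&\text{outflow}\\\hline
e_1&([2;2]\,[3;1])^*&1=\ell_v(0)&[3;1]\ ([2;2]\,[3;1])^*\\
e_3&([2;1]\,[4;2])^*&2=\ell_t(0)&[6;\tfrac14]\,[4;1]\ ([2;1]\,[4;2])^*\\
e_4&([4;2]\,[2;1])^*&18=\ell_t(2)&[6;\tfrac12]\ ([4;2]\,[2;1])^*\\
e_5&[4;2]\ [1;1]^*&2=\ell_t(0)&[6;\tfrac14]\,[2;\tfrac12]\ [1;1]^*
\end{array}
\]
The last column agrees with the rates $x_1'/\ell_v'$, $x_3'/\ell_t'$, $x_4'/\ell_t'$ and $x_5'/\ell_t'$ prescribed by the first table. As functions of $m$, the exit time and the label of the head therefore have the same initial value and the same slopes. So they coincide.
\end{proof}

\begin{remark}
In this equilibrium, the objective of \eqref{D} at $d(\theta)$ is eventually periodic. It is not constant, because for $d_t=24$ it is strictly concave in $d_v\in[1,2]$. So the potential of \cite{CCO} is not monotone in the LWR model. The example also shows that the limits $\eta\to0$ and $\theta\to\infty$ in Corollary~\ref{cor:perturb} must be taken in the stated order. With any small positive demand at $v$, the long-term travel time of every equilibrium is close to $24.10$. Without it, the long-term travel time can be $24$.
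\end{remark}

\appendix
\section{Appendix}
\subsection{Omitted Proofs}

\begin{proof}[Proof of Proposition~\ref{prop:exist}]
Fix a step size $\delta>0$ and let $x^0=0$. Given $x^0,\dots,x^i$ and $\ell^0,\dots,\ell^{i-1}$, let $\ell^i$ solve
\[
\ell^i_s=i\delta,\qquad \ell^i_w=\min_{e=vw}\ \max_{0\le j\le i}\bigl(\ell^j_v+h_e(x^i_e-x^j_e)\bigr)\quad(w\neq s).
\]
The maximum for $e$ is the larger of $\ell^i_v+\tau_e$ and a number that is already known. So this is a shortest path problem with monotone exit times. It has a solution, together with a spanning arborescence $\mathcal A_i$ rooted at $s$ whose arcs attain the minima. Let $x^{i+1}=x^i+\delta y^i$, where $y^i\in\Fl_u$ is supported on $\mathcal A_i$. Considering the arc of $\mathcal A_{i+1}$ that enters $w$ shows $\ell_w^{i+1}\ge\ell_w^i$.

Let $\omega(b)\coloneqq\max_e\bigl(h_e(Ub)-\tau_e\bigr)$, which tends to $0$ as $b\to0$. Let $i<i'$, $b=(i'-i)\delta$ and $e=vw\in\mathcal A_i$. In the maximum for $e$ at step $i'$, each term with $j\le i$ is at most $\ell_w^i+\omega(b)$, by concavity of $h_e$. Each term with $j>i$ is at most $\ell_v^{i'}+\tau_e+\omega(b)$, and $\ell^i_v+\tau_e\le\ell^i_w$. Hence
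\[
\ell_w^{i'}-\ell_w^i\le\ell_v^{i'}-\ell_v^i+\omega(b).
\]
Induction along $\mathcal A_i$ gives $\ell_w^{i'}-\ell_w^i\le b+|V|\,\omega(b)$ for all $w$.

Interpolate linearly and let $\delta\to0$. By the Arzel\`a--Ascoli theorem, a subsequence converges locally uniformly to a pair $(\ell,x)$. Here $\ell$ is continuous and nondecreasing with $\ell_s(\theta)=\theta$, and $x$ is Lipschitz with $x'\in\Fl_u$ almost everywhere. Moreover, for $w\ne s$,
\[
\ell_w(\theta)=\min_{e=vw}\hat T_e(\theta),\qquad\text{where}\quad\hat T_e(\theta)\coloneqq\max_{0\le\theta'\le\theta}\bigl(\ell_v(\theta')+h_e(x_e(\theta)-x_e(\theta'))\bigr).
\]
If $\hat T_e(\theta)>\ell_w(\theta)$, then for small $\delta$ the arc $e$ lies in no $\mathcal A_i$ with $i\delta$ in a fixed neighborhood of $\theta$. So $x_e$ is constant near $\theta$.

All slopes of $h_e$ are at least $1/\nu_e$. Hence, on any interval, $x_e$ grows by at most $\nu_e$ times the growth of $\hat T_e$. Apply this between the first and the last point of the interval at which $\hat T_e=\ell_w$. It follows that $x_e$ grows by at most $\nu_e$ times the growth of $\ell_w$. By flow conservation, for every arc $e$ leaving $v$, the function $x_e$ grows by at most $U+\nu(E)$ times the growth of $\ell_v$. Thus $F_e^+(\ell_v(\theta))\coloneqq x_e(\theta)$, with $F_e^+=0$ before $\ell_v(0)$, defines a Lipschitz cumulative inflow. For these inflows, \eqref{eq:exit} gives $T_e(\ell_v(\theta))=\hat T_e(\theta)$. So the $\ell_v$ are the earliest arrival labels, and both conditions of Definition~\ref{def:nash} hold.
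\end{proof}

\end{document}
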